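# Three interfering heavy neutrinos and the range of the $pp\to lljj$ signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the mixing, CP phases and mass splittings of three heavy neutrinos can change the resonant $pp\to eejj$ signal in the minimal left-right symmetric model. Let $r$ be the ratio of same-sign to opposite-sign events and $\gamma$ the suppression of the total rate. The known relation $\gamma=(1+r)/2$ is the upper edge of a region which we find exactly, with the two $W_2$ charges weighted equally. The lower edge is $\gamma=(1+r)/(2+4\sqrt{r(1-r)})$ for $r\le1/5$ and $\gamma=1/3$ for $1/5\le r\le1$. For $r\le1/10$ the same range holds for unweighted LHC rates with arbitrary CP violation. We also find the largest same-sign CP asymmetry for any mass splittings. It can approach $3/\sqrt{10}$, while two neutrinos cannot exceed $1/\sqrt2$.

## 1. Introduction

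The LHC tests the minimal left-right symmetric model (MLRSM) [1] through the Keung–Senjanović process [2]
$$pp\to W_2^\pm\to l^\pm N_a\to l^\pm l^\mp jj\ \ \text{(OS)},\qquad l^\pm l^\pm jj\ \ \text{(SS)}.\tag{1}$$
A single Majorana neutrino gives equal numbers of opposite-sign (OS) and same-sign (SS) events. In 2014 CMS reported an $eejj$ excess made almost entirely of OS events [3]. It was not confirmed, and limits on $M_{W_2}$ now reach 6.4 TeV [4]. These limits assume unmixed heavy neutrinos, so it remains important to know which signals the model allows in general.

Gluza and Jeliński [5] showed that two degenerate neutrinos with a mixing angle and a phase can give any $r=N_{SS}/N_{OS}$ between 0 and 1. The total cross section is then reduced by
$$\gamma=(1+r)/2,\tag{2}$$
which is $0.54$ at their benchmark $r=1/14$. With Szafron [6] they treated a general unitary mixing matrix in two limits, with all splittings either much smaller or much larger than the widths.

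For splittings comparable with the width, the interference of two neutrinos is well understood [7–13]. The closest studies are those of Das, Dev and Mohapatra [10], who found that the SS/OS ratio can exceed one, and of Dev, Mohapatra and Zhang [11], who computed the SS charge asymmetry. A pseudo-Dirac pair accompanied by a third state has been considered in seesaw models without $W_2$ [14,15]. A recent study of flavour mixing in $W_2$ searches keeps one neutrino on shell [16]. To our knowledge, the range of signals allowed by three overlapping resonances has not been determined.

Here we allow an arbitrary unitary mixing matrix and arbitrary splittings, and replace (2) by an exact two-sided bound. At $r=1/14$ it reads $0.354\le\gamma\le0.536$. With the same production rates, the two-neutrino formulas of [10,11] cannot go below $0.476$. All cross sections are inclusive and taken before cuts.

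## 2. Heavy neutrino interactions and their overlaps

We use the setting of [5]. Light-heavy and $W_L$–$W_R$ mixings are neglected, the new scalars are heavy, and charged leptons are massless. The interaction is
$$\mathcal L\supset\frac{g_R}{\sqrt2}\,\overline N_a\gamma^\mu P_R\,K_{aj}\,l_j\,W^+_{2\mu}+\text{h.c.},\tag{3}$$
where $K$ is a unitary $3\times3$ matrix. We write all formulas for electrons. They hold equally for the other flavours.

Since $\sum_jK_{aj}K^*_{bj}=\delta_{ab}$, the neutrino width matrix is diagonal. Its entries $\Gamma_a=\Gamma(M_a)$ do not depend on $K$, and neither does the $W_2$ width. The neutrinos are very narrow: $\Gamma\approx0.5$ MeV for $M=1$ TeV and $M_{W_2}=2.2$ TeV [5]. We work at leading order in $\Gamma/M$, with $W_2$ on shell.

Let $\hat\sigma_a$ be the total $eejj$ cross section that $N_a$ would give for $|K_{ae}|=1$, with $\hat\sigma_a=0$ if $M_a>M_{W_2}$. Define
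$$\sigma_0=\Big(\sum_a|K_{ae}|^2\sqrt{\hat\sigma_a}\Big)^2,\qquad z_a=K_{ae}^2\sqrt{\hat\sigma_a/\sigma_0},\qquad p_a=|z_a|.\tag{4}$$
Then $\sum_ap_a=1$, and every complex vector $z$ with this normalization can be realized. If the relative mass differences are small, $\sigma_0$ is the no-mixing cross section used as the reference in [5]. In general $\sigma_0\ge\min_a\hat\sigma_a$.

The amplitude through $N_a$ is a Breit–Wigner propagator times a smooth kinematic factor and a coupling. The coupling is $|K_{ae}|^2$ for OS pairs, $K_{ae}^2$ for $e^+e^+$ and $K_{ae}^{*2}$ for $e^-e^-$. Neighbouring resonances have a common width and kinematic factor, and their overlap is
$$\frac{M\Gamma}{\pi}\int\frac{dq^2}{(q^2-M_a^2+iM\Gamma)(q^2-M_b^2-iM\Gamma)}=\frac1{1+i(x_a-x_b)},\tag{5}$$
where $x_a-x_b=(M_a-M_b)/\Gamma$.

For distant resonances the overlap is negligible. The choice $x_a=\int^{M_a}dM/\Gamma(M)$ therefore makes (5) valid for every spectrum, up to terms of order $\Gamma/M$. Interference with the diagram with crossed electron lines is suppressed in the same way.

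Let $\alpha$ be the production asymmetry, defined by $\sigma(W_2^+)/\sigma(W_2^-)=(1+\alpha)/(1-\alpha)$. The cross sections $71.16$ fb and $21.09$ fb of [5] give $\alpha=0.543$. Normalizing to the single-neutrino case, we obtain
$$\sigma^{+-}=\tfrac12\sigma_0\,O,\qquad\sigma^{\pm\pm}=\tfrac14(1\pm\alpha)\,\sigma_0\,S_\pm,$$
$$O=\sum_{a,b}\frac{p_ap_b}{1+(x_a-x_b)^2},\qquad S_\pm=\sum_{a,b}\frac{z_az_b^*}{1\pm i(x_a-x_b)}.\tag{6}$$
For two neutrinos these are the equal-width formulas of [10,11]. The total SS cross section is $\sigma_0S/2$, where
$$S=\sum_{a,b}z_az_b^*\,f(x_b-x_a),\qquad f(\xi)=\frac{1+i\alpha\xi}{1+\xi^2}.\tag{7}$$
The observables are
$$r=\frac SO,\qquad\gamma=\frac{\sigma^{\rm tot}}{\sigma_0}=\frac{O+S}2,\qquad A=\frac{S_+-S_-}{S_++S_-}.\tag{8}$$

If CP is conserved, the $z_a$ are real up to a common phase and $\alpha$ drops out. Data can also be reduced to $\alpha=0$ for any phases, by dividing $\sigma^{\pm\pm}$ by $1\pm\alpha$.

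## 3. Cross sections

Order the masses and put $x=x_2-x_1\ge0$ and $y=x_3-x_2\ge0$. Define
$$\gamma_{\min}(r)=\begin{cases}\dfrac{1+r}{2+4\sqrt{r(1-r)}},&0\le r\le\frac15,\\[3mm]\dfrac13,&\frac15\le r\le1.\end{cases}\tag{9}$$
We derive three statements from (6).

**(I)** If $\alpha=0$, or if CP is conserved, the closure of the set of attainable pairs $(r,\gamma)$ is exactly
$$0\le r\le1,\qquad\gamma_{\min}(r)\le\gamma\le\frac{1+r}2.\tag{10}$$

**(II)** Let $|\alpha|\le3/5$, which allows a $W_2$ charge ratio up to 4. For arbitrary CP phases and each $r\le1/10$, the range of $\gamma$ is still exactly (10).

**(III)** For given $x,y>0$,
$$\max_K|A|=\frac{3+\rho}{\sqrt{(3+\rho)^2+\Pi}},\tag{11}$$
where $\rho=x^2+xy+y^2$ and $\Pi=(1+x^2)(1+y^2)(1+(x+y)^2)$.

Section 3.1 gives the elementary bounds and fills the region (10). Sections 3.2–3.4 prove the curved edge, first for small and then for large splittings. Section 3.5 treats the asymmetry.

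### 3.1. Pairwise bounds and an isolated third neutrino

From (6), $O\le1$, so $\gamma=O(1+r)/2\le(1+r)/2$. For $\alpha=0$, a term-by-term comparison gives $S\le O$. The values above one found in [10] therefore come entirely from the CP-odd part of the rate.

With $v=\sqrt{1+\alpha^2\xi^2}-1$ and $\alpha\neq0$,
$$|f|-\operatorname{Re}f=\frac{\alpha^2v}{\alpha^2+2v+v^2}\le\kappa\equiv\frac{\alpha^2}{2(1+|\alpha|)},$$
with equality at $v=|\alpha|$. For $\alpha=0$ both $|f|-\operatorname{Re}f$ and $\kappa$ vanish. Hence $\gamma\ge\sum_ap_a^2-\kappa\sum_{a<b}p_ap_b$, which gives
$$\gamma\ge\frac12-\frac\kappa4\quad\text{(two neutrinos)},\qquad\gamma\ge\frac{1-\kappa}3\quad\text{(three neutrinos)}.\tag{12}$$
For $\alpha=0$ the second bound is the flat part of (9). For $\alpha=0.543$ the two bounds are $0.476$ and $0.30$.

To fill the region, take $y\to\infty$ and the CP-conserving couplings $z=(p_1,-p_2,p_3)$. For any $\alpha$,
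$$\gamma=\sum_ap_a^2,\qquad O=\gamma+\frac{2p_1p_2}{1+x^2},\qquad S=\gamma-\frac{2p_1p_2}{1+x^2}.\tag{13}$$
As $x$ decreases from $\infty$ to 0, $\gamma$ stays fixed and $r$ decreases continuously from 1. Two choices of weights suffice.

- For $p_3=0$, $\gamma$ covers $[\frac12,1]$. At $x=0$ we have $O=1$, which is the upper edge (2).
- For $p_1=p_2=(1-u)/2$ and $p_3=u\in[0,\frac13]$, $\gamma$ covers $[\frac13,\frac12]$. At $x=0$,
$$S=u^2,\qquad O=u^2+(1-u)^2,\qquad u=\frac{\sqrt r}{\sqrt r+\sqrt{1-r}}.\tag{14}$$
This is the curved part of (9).

Every horizontal section of (10) is thus covered.

It remains to exclude the points below the curve (14). Introduce
$$\Phi(S)=\begin{cases}S+(1-\sqrt S)^2,&S\le1/9,\\2/3-S,&S\ge1/9.\end{cases}$$
This function is convex and decreasing. It satisfies $\Phi(u^2)\le u^2+(1-u)^2$ for all $u\ge0$, with equality for $u\le1/3$. We shall prove
$$O\ge\Phi(S)\tag{15}$$
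for $\alpha=0$, and also for $|\alpha|\le3/5$ whenever $S\le1/16$.

This implies (I) and (II). Indeed, define $u$ from $r$ as in (14), so that $r\le1/5$ means $u\le1/3$ and $r\le1/10$ means $u\le1/4$. Suppose that $O<u^2+(1-u)^2$. Then $S=rO\le u^2$, and (15) gives $O\ge\Phi(u^2)=u^2+(1-u)^2$, a contradiction.

### 3.2. Small splittings, $xy\le2(1-\alpha^2)$

Write
$$P=xy,\qquad s=x+y,\qquad w=\frac1{1+s^2},\qquad k=2-\alpha^2,$$
$$X=\frac{xp_1}{1+x^2},\qquad Y=\frac{yp_3}{1+y^2},\qquad L=xX+yY.$$
Eliminating $p_2$ from the OS rate gives the identity
$$O=L^2+(1-L)^2+2\Big[X^2+Y^2-\big(2w+P(1-w)\big)XY\Big].\tag{16}$$

For the SS rate we complete the square in $z_2$. Put
$$h=z_2+f(x)z_1+f(-y)z_3,\qquad\beta=\big|\alpha^2+(P-2)f(s)\big|,$$
$$T=k(X^2+Y^2)-2\beta XY.$$
Then
$$S\ \ge\ |h|^2+x^2X^2+y^2Y^2+T\ =\ |h|^2+L^2+(T-2PXY).\tag{17}$$
Both (16) and (17) hold for all splittings and are derived in the Appendix.

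Suppose that
$$T\ge2PXY.\tag{18}$$
Then $S\ge L^2$ by (17). Since $k\le2$, condition (18) also gives $X^2+Y^2\ge PXY$. Together with $X^2+Y^2\ge2XY$, this makes the bracket in (16) non-negative. Therefore
$$O\ge L^2+(1-L)^2\ge\Phi(L^2)\ge\Phi(S).$$
So (18) implies (15), whatever the splittings.

Now let $c=2-P\ge2\alpha^2$. Then $k-P=c-\alpha^2\ge0$. Using $\operatorname{Re}f(s)=w$ and $|f(s)|^2=w^2+\alpha^2w(1-w)$, we find
$$(k-P)^2-\beta^2=c(1-w)\Big[c\big(1+(1-\alpha^2)w\big)-2\alpha^2\Big]\ge0.$$
Hence $T\ge2(k-\beta)XY\ge2PXY$. This proves (15) for $xy\le2(1-\alpha^2)$.

### 3.3. Large splittings, $\alpha=0$

For $\alpha=0$ only $xy>2$ is left. At fixed $z$, both $O$ and $S$ are affine functions of the three overlaps
$$w_1=\frac1{1+x^2},\qquad w_3=\frac1{1+y^2},\qquad w.$$
We have $w\le w_1,w_3$, and $xy\ge1$ implies $w_1+w_3\le1$. Thus $(O,S)$ is a convex combination of its values for four limiting spectra:

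| Degenerate states | Weight | Rates |
|---|---|---|
| $N_1,N_2,N_3$ | $w$ | $O=1$, $S\ge0$ |
| $N_1,N_2$ | $w_1-w$ | $O=p_3^2+(1-p_3)^2$, $S\ge p_3^2$ |
| $N_2,N_3$ | $w_3-w$ | $O=p_1^2+(1-p_1)^2$, $S\ge p_1^2$ |
| none | $1-w_1-w_3+w$ | $O=S=\sum_ap_a^2\ge\frac13$ |

In each row the remaining states are infinitely separated. Every row satisfies (15), and $\Phi$ is convex, so the combination satisfies it too. This completes the proof of (I).

### 3.4. Large splittings, $|\alpha|\le3/5$

It is enough to take $\alpha=3/5$. The rate $O$ does not depend on $\alpha$, while $S$ is affine in $\alpha$ and so is smallest at an endpoint $\alpha=\pm3/5$. If $S\le1/16$, the same is true at that endpoint, and (15) there implies (15) for the original $\alpha$ because $\Phi$ decreases. The two endpoints are related by $z\to z^*$.

Thus $k=1.64$. By Section 3.2 we may assume $P>1.28$ and $T<2PXY$. We show that these conditions force $S>1/16$. The estimates are symmetric under $(x,X)\leftrightarrow(y,Y)$, so let $x\le y$.

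We use two inequalities. The definition of $h$ gives $p_2\le|h|+|f(x)|p_1+|f(y)|p_3$, and hence
$$1\le|h|+\big(1+|f(x)|\big)p_1+\big(1+|f(y)|\big)p_3.\tag{19}$$
The second, derived in the Appendix, is
$$\beta^2\le0.1296+\frac{25}{64}\,\frac{P\max(P-2,0)}{s^2}.\tag{20}$$

**Case $x\ge1/2$.** Since $s^2\ge4P$ and $P>1.28$,
$$\beta^2\le0.13+0.1\max(P-2,0)\le(k+P)^2/64.$$
Also $(k+P)^2\le(k+x^2)(k+y^2)$, and $(k+x^2)X^2=(1-|f(x)|^2)p_1^2$, with the analogous formula for $Y$. So (17) gives
$$S\ge|h|^2+\tfrac78\Big[\big(1-|f(x)|^2\big)p_1^2+\big(1-|f(y)|^2\big)p_3^2\Big].$$
The Cauchy–Schwarz inequality applied to (19) now yields
$$1\le S\Big[1+\tfrac87\big(H(x)+H(y)\big)\Big],\qquad H=\frac{1+|f|}{1-|f|}.$$
The function $H$ decreases on $(0,\infty)$.

- If $y\ge2$, then $H(x)+H(y)\le H(\frac12)+H(2)<11.14+1.91$.
- If $y<2$, then $x>0.64$ and $y>1$, so $H(x)+H(y)<7.34+3.80$.

Both sums are below $105/8=13.125$, so $S>1/16$.

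**Case $x<1/2$.** Here $y>2.56$ and $P/s\le x<1/2$, so (20) gives $\beta^2<0.228$. It follows that
$$T\ge\Big(k-\frac{\beta^2}k\Big)X^2\ge\tfrac32X^2,\qquad T\ge(k-\beta)(X^2+Y^2)\ge1.16\,(X^2+Y^2).$$
The first inequality and $T<2PXY$ imply $X/x<\frac43yY$. Therefore
$$\big(1+|f(x)|\big)p_1=\big(1+x^2+\sqrt{1+\alpha^2x^2}\big)\frac Xx\le\frac{2X}x+1.18\,xX\le\tfrac83yY+0.59X,$$
$$\big(1+|f(y)|\big)p_3=yY+\Big(\frac1y+\sqrt{\alpha^2+y^{-2}}\Big)Y\le yY+1.11Y.$$
So (19) becomes
$$1\le|h|+\tfrac{11}3yY+0.59X+1.11Y,$$
while (17) gives $S\ge|h|^2+y^2Y^2+1.16(X^2+Y^2)$. By Cauchy–Schwarz,
$$1\le S\Big[1+\frac{121}9+\frac{0.59^2+1.11^2}{1.16}\Big]<15.9\,S.$$
This completes the proof of (II).

At the benchmark $r=1/14$, $\alpha=0.543$, the exact range is therefore
$$\frac{15}{28+4\sqrt{13}}\le\gamma\le\frac{15}{28}.\tag{21}$$
With $\sigma_0=3.41$ fb [5], the cross section runs from $1.21$ fb to $1.83$ fb. The minimum occurs for $M_1=M_2$, $\Gamma\ll M_3-M_2\ll M_2$ and
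$$(K_{1e},K_{2e},K_{3e})\approx(0.626,\ 0.626\,i,\ 0.466).$$

Some restriction on both $r$ and $\alpha$ is necessary in (II).

- For any $\alpha\ne0$, take a pair that saturates the first bound in (12) and add an isolated third neutrino. Optimizing its weight gives $\gamma=(2-\kappa)/(6-\kappa)<1/3$.
- For $\alpha=1$, $x=y=1$ and $z\propto(0.3-0.6i,\,-1,\,0.3+0.6i)$, Eq. (6) gives $r=0.082$ and $\gamma=0.338$. This is below $\gamma_{\min}=0.349$.

### 3.5. Dependence of the CP asymmetry on the mass splittings

Write $S_\pm=z^\dagger(W\pm iB)z$, with $W$ real symmetric and $B$ real antisymmetric. For distinct masses, $W\pm iB$ are Gram matrices of linearly independent Breit–Wigner amplitudes, so $W$ is positive definite.

The extrema of $A=z^\dagger iBz/z^\dagger Wz$ are eigenvalues of $iW^{-1/2}BW^{-1/2}$. This $3\times3$ matrix is Hermitian and antisymmetric, so its eigenvalues are $0$ and $\pm A_{\max}$. Consequently
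$$1-A_{\max}^2=\frac{\det(W+iB)}{\det W}.$$
With $\eta=x^2y^2s^2$, the determinants computed in the Appendix are
$$\det(W+iB)=\frac\eta\Pi,\qquad\det W=\frac{\eta\,\big[(3+\rho)^2+\Pi\big]}{\Pi^2},\qquad\Pi=(1+\rho)^2+\eta.\tag{22}$$
Every complex direction $z$ can be realized by a unitary $K$, so the maximum is attained. This proves (III).

Since $\Pi\ge(1+\rho)^2$, we have $(3+\rho)^2\le9\Pi$. Hence, for every spectrum,
$$|A|\le3/\sqrt{10}\approx0.949,\tag{23}$$
where exactly degenerate spectra follow by continuity. The constant is approached as $x,y\to0$, although the SS rate then tends to zero.

For $y\to\infty$, Eq. (11) reduces to $1/\sqrt{2+x^2}\le1/\sqrt2$. This is the largest value allowed by the two-neutrino formulas of [11]. Moreover,
$$(3+\rho)^2-\Pi=(2-xy)\big[4+(2+xy)s^2\big].$$
For three distinct, nearby masses, the value $1/\sqrt2$ can therefore be exceeded if and only if
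$$(M_2-M_1)(M_3-M_2)<2\Gamma^2.\tag{24}$$
This does not require a small rate. For $x=y=1$ and $z=(0.3i,-0.4,-0.3i)$ we get $S_+=0.544$, $S_-=0.064$ and $A=15/19$.

## 4. Summary and Outlook

We have studied resonant $pp\to lljj$ production in the MLRSM with three heavy neutrinos of arbitrary mixing, phases and splittings. The results are:

(i) With the two $W_2$ charges weighted equally, the allowed pairs $(r,\gamma)$ form the region (10). The relation of [5] is its upper edge. The curved lower edge is reached by a Dirac pair together with an isolated Majorana neutrino.

(ii) For $r\le1/10$ and a charge ratio up to 4, CP violation does not enlarge the range of the unweighted $pp$ rate.

(iii) The largest SS CP asymmetry is given by (11). Within the model, a value $|A|>1/\sqrt2$ would show that three neutrinos interfere and that their splittings satisfy (24), even when these lie far below the detector resolution.

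For unweighted, CP-violating rates at $r>1/10$ we have not found the exact boundary. There we have the bounds $(1-\kappa)/3\le\gamma\le(1+r)/2$. Also, $S=\frac12(S_++S_-)(1+\alpha A)$ gives $r\le1+3|\alpha|/\sqrt{10}$.

We have not imposed low-energy constraints, such as neutrinoless double beta decay [6], which can only shrink the regions. Sizeable light-heavy mixing would make the widths non-universal and needs a separate analysis. A comparison with data must also include the different OS and SS acceptances.

## Appendix

Put $d_1=1-w_1$, $d_3=1-w_3$ and $d=1-w$. Then
$$L=d_1p_1+d_3p_3,\qquad X^2=d_1w_1p_1^2,\qquad Y^2=d_3w_3p_3^2,\qquad XY=Pw_1w_3p_1p_3.$$
We also use
$$\frac1{w_1w_3}=\frac1w-P(2-P).\tag{25}$$

**Equation (16).** Start from $1-O=2(p_1p_2d_1+p_2p_3d_3+p_1p_3d)$ and insert $p_2=1-p_1-p_3$. This gives
$$O=L^2+(1-L)^2+2\big[X^2+Y^2-(d-d_1w_3-d_3w_1)p_1p_3\big].$$
By (25),
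$$\frac{d-d_1w_3-d_3w_1}{w_1w_3}=s^2-dP(2-P)-x^2-y^2=P\big[2w+P(1-w)\big],$$
which yields (16).

**Equation (17).** Subtracting $|h|^2$ from (7) leaves
$$\big(1-|f(x)|^2\big)p_1^2+\big(1-|f(y)|^2\big)p_3^2+2\operatorname{Re}\big\{z_1z_3^*\,[f(s)-f(x)f(y)]\big\}.$$
The first two terms equal $(k+x^2)X^2+(k+y^2)Y^2$. Since $f(x)f(y)=w_1w_3(1+i\alpha s-\alpha^2P)$, Eq. (25) gives
$$f(s)-f(x)f(y)=Pw_1w_3\big[\alpha^2+(P-2)f(s)\big].$$
The last term is therefore at least $-2\beta XY$.

**Equation (20).** Let $\alpha=3/5$, so that $\alpha^4=0.1296$. We have
$$\beta^2=\alpha^4+2\alpha^2(P-2)w+(P-2)^2|f(s)|^2.$$
For $1.28\le P\le2$, the bounds $|f(s)|^2\le w$ and $2-P\le2\alpha^2$ give $\beta^2\le\alpha^4$. For $P\ge2$, use
$$w\le\frac1{s^2},\qquad s^2|f(s)|^2=d-\frac{16}{25}d^2\le\frac{25}{64},\qquad2\alpha^2\le2\cdot\frac{25}{64}.$$

**Equation (22).** The matrix $W+iB$ has entries $1/(1+i(x_b-x_a))$. Cauchy's determinant formula gives $\det(W+iB)=d_1d_3d=\eta/\Pi$.

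The elementary symmetric functions of $x^2,y^2,s^2$ are $2\rho$, $\rho^2$ and $\eta$. Hence $\Pi=(1+\rho)^2+\eta$, and the elementary symmetric functions of $d_1,d_3,d$ are
$$e_1=\frac{2\rho(1+\rho)+3\eta}\Pi,\qquad e_2=\frac{\rho^2+3\eta}\Pi,\qquad e_3=\frac\eta\Pi.$$
Finally,
$$\det W=1-w_1^2-w_3^2-w^2+2w_1w_3w=4e_2-e_1^2-2e_3=\frac{\eta\,(10+8\rho+2\rho^2+\eta)}{\Pi^2},$$
and the last factor in the numerator equals $(3+\rho)^2+\Pi$.
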